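# Ramsey expansions of shortest path classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study classes of finite metric spaces with distances in a partially ordered commutative monoid. Konečný's Ramsey theorem for such spaces concerns classes given by a family of forbidden cycles which satisfies four conditions. We show that it suffices for the class to be hereditary and closed under shortest path amalgamation. For every such class we construct an explicit Ramsey expansion and determine exactly when a precompact one exists. When it does, we prove the expansion property and compute all Ramsey degrees. We also remove two of the four conditions from Konečný's theorem on EPPA.

**Keywords:** metric space, ordered monoid, shortest path completion, Ramsey expansion, Ramsey degree, EPPA

## 1. Introduction

Finite metric spaces become a Ramsey class once they are linearly ordered, as Nešetřil [Neš07] showed in 2007. For ultrametric spaces the order has to respect the balls, and the appropriate convex orders were identified by Nguyen Van Thé [NVT09].

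Hubička and Nešetřil [HN19] treated metric spaces with restricted sets of distances, and Hubička, Konečný and Nešetřil [HKN21] allowed distances from linearly ordered monoids. By a reduction to the latter theorem, Hubička, Konečný, Nešetřil and Sauer [HKNS26] recently settled all amalgamation classes of $S$-metric spaces. Braunfeld [Bra17] dealt with distances in a finite distributive lattice, and Aranda et al. [ABH+26] with Cherlin's metrically homogeneous graphs.

The closest earlier work is Konečný's thesis [Kon18]. Its main theorem concerns the class $\mathcal M_{\mathfrak M}\cap\mathrm{Forb}(\mathcal F)$ of metric spaces over a partially ordered commutative semigroup which omit a family $\mathcal F$ of cycles. It assumes that $\mathcal F$ is omissible, contains all disobedient cycles, synchronizes meets and is confined. Question 4 of [Kon18] asks, among other things, when such classes have precompact Ramsey expansions and what these expansions are.

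Later, Evans et al. [EHK+19] studied shortest path amalgamation as an independence relation, with applications to simplicity of automorphism groups. Balko et al. [BCH+21] proved finiteness of big Ramsey degrees in finite binary languages when completions are determined by induced cycles.

In this paper we show that closure under shortest path amalgamation is by itself enough to determine the Ramsey expansion.

### 1.1 Our results

**Definition 1.1.** A *partially ordered commutative monoid* $\mathfrak M=(M,\oplus,\preceq,0)$ is a commutative monoid with a partial order such that $b\preceq c$ implies $a\oplus b\preceq a\oplus c$. An *$\mathfrak M$-pseudometric* is a symmetric $M$-valued function $d$ with $d(x,x)=0$ and $d(x,z)\preceq d(x,y)\oplus d(y,z)$ for all $x,y,z$. It is an *$\mathfrak M$-metric* if $d(x,y)=0$ only for $x=y$.

We do not assume that $0$ is the least element. Spaces are finite and nonempty unless stated otherwise. Identifying points at distance $0$ turns a pseudometric space into its *metric quotient*.

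**Definition 1.2 (Shortest path class).** A nonempty class $\mathcal K$ of $\mathfrak M$-metric spaces, closed under isomorphisms and subspaces, is a *shortest path class* if the following holds. Whenever $\mathbf B_1,\mathbf B_2\in\mathcal K$ agree on $A=B_1\cap B_2\neq\emptyset$, the infima
$$d(x,y)=\inf_{z\in A}\big(d(x,z)\oplus d(z,y)\big)\qquad(x\in B_1,\ y\in B_2)\tag{1}$$
exist and extend the two metrics to a pseudometric on $B_1\cup B_2$ whose metric quotient is in $\mathcal K$.

The distances occurring in $\mathcal K$ form a submonoid, and we always assume that it is all of $M$.

**Example 1.3.** The following are shortest path classes (see Section 8 for the first two).

1. The classes $\mathcal M_{\mathfrak M}\cap\mathrm{Forb}(\mathcal F)$ where $\mathcal F$ is omissible and contains all disobedient cycles, with or without Henson constraints.
2. All metric spaces over a distributive lattice with $0$, or over the positive cone of a lattice-ordered abelian group.
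3. The $\mathbb N^k$-valued metric spaces in which every triangle has even perimeter in every coordinate.
4. All metric spaces over $\{0,e,t\}$, where $e\oplus e=0$, the element $t$ is absorbing and greatest, and $0,e$ are incomparable. These spaces are matchings, and their amalgamation is not strong.

Our main theorem uses three notions defined later. The *values* of a distance (Definition 4.3) determine which equivalence classes have to be ordered. The *basic characters* (Definition 4.5) determine which bipartitions have to be named. A *convex expansion* (Definition 5.1) adds these orders and names.

**Theorem 1.4.** *Let $\mathcal K$ be a shortest path class and let $\overrightarrow{\mathcal K}$ be the class of all convex expansions of its members.*

1. *$\overrightarrow{\mathcal K}$ has the Ramsey property.*
2. *The following are equivalent:*
   - *(a) $\mathcal K$ has a precompact Ramsey expansion;*
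   - *(b) all members of $\mathcal K$ with at most two points have finite Ramsey degree;*
   - *(c) there are finitely many basic characters, and every distance has finitely many values.*
3. *If these conditions hold, then $\overrightarrow{\mathcal K}$ is precompact and has the expansion property. The Ramsey degree of $\mathbf A\in\mathcal K$ is then the number of its convex expansions, which is given by formula (2) in Section 5.*

Thus the last two hypotheses of [Kon18, Theorem 1.5] are dropped, and the first two are replaced by one of their consequences. The class need not be described by cycles or by obstacles of bounded size, and it need not have strong amalgamation. Condition (c) can fail even under all four hypotheses of [Kon18], see Example 8.3.

For EPPA we keep one further assumption.

**Theorem 1.5.** *Every shortest path class which is determined by cycles (Section 7) has EPPA. In particular, $\mathcal M_{\mathfrak M}\cap\mathrm{Forb}(\mathcal F)$ has EPPA whenever $\mathcal F$ is omissible and contains all disobedient cycles.*

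### 1.2 Organization of the paper

Section 2 lists the results which we use. Section 3 treats completions, and Section 4 the invariant equivalence relations. Theorem 1.4 is proved in Sections 5 and 6, and EPPA in Section 7. Section 8 applies these results to the classes of [Kon18] and to other examples.

### 1.3 Outline of the methods

The proof in [Kon18] bounds the size of the obstacles to completion and then applies the Hubička–Nešetřil theorem. We have no description of the obstacles, so we proceed differently.

First we show that if a connected graph has any completion in $\mathcal K$, then finitely many amalgamations turn it into the shortest path completion.

Next we build a Ramsey witness in which each closed walk, taken separately, can be realised in $\mathcal K$. Here we adapt Mašulović's reduction of metric spaces to partial orders [Maš18]. The convex expansion supplies an invariant linear extension of the relevant partial order.

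Finally we run the partite construction of Nešetřil and Rödl [NR89] over this witness. The completion theorem shows that each step preserves the existence of a completion in $\mathcal K$.

## 2. Preliminaries and background

We write $\binom{\mathbf B}{\mathbf A}$ for the set of embeddings $\mathbf A\to\mathbf B$. The *Ramsey degree* of $\mathbf A$ in a class is the least $t$ with the following property. For every $\mathbf B$ in the class and every $k$ there is $\mathbf C$ in the class such that each $k$-colouring of $\binom{\mathbf C}{\mathbf A}$ takes at most $t$ values on $g\circ\binom{\mathbf B}{\mathbf A}$ for some $g\in\binom{\mathbf C}{\mathbf B}$. The class is *Ramsey* if all degrees are $1$. By iteration, one $g$ can then serve finitely many structures $\mathbf A$ at once.

Expansions add relations, and expansion classes are hereditary. An expansion class is *precompact* if each structure has finitely many expansions. It has the *expansion property* if for every $\mathbf A$ there is $\mathbf B$ such that every expansion of $\mathbf A$ embeds into every expansion of $\mathbf B$. By the iteration just mentioned, the Ramsey degree of $\mathbf A$ is at most the number of its expansions in any Ramsey expansion class.

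A class has *EPPA* if every member $\mathbf B$ is contained in a member in which all partial automorphisms of $\mathbf B$ extend to automorphisms.

**Theorem 2.1** ([NR84, PTW85]). *The class of finite partial orders equipped with a linear extension is Ramsey.*

A *line* in $\Lambda^N$ is a tuple $\ell\in(\Lambda\cup\{*\})^N$ containing $*$. Its points are obtained by substituting one element of $\Lambda$ for all occurrences of $*$.

**Theorem 2.2** (Hales–Jewett [HJ63]). *For every finite $\Lambda$ and every $k$ there is $N$ such that every $k$-colouring of $\Lambda^N$ is constant on the points of some line.*

**Theorem 2.3** (Ribes–Zalesskii [RZ93]). *In a free group, a product of finitely many finitely generated subgroups is closed in the profinite topology.*

## 3. The shortest path completion

Fix a shortest path class $\mathcal K$. Let $\overline{\mathcal K}$ be the class of pseudometric spaces whose metric quotient is in $\mathcal K$.

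**Lemma 3.1 (Gluing).** *Two members $\mathbf B_1,\mathbf B_2$ of $\overline{\mathcal K}$ which agree on $A=B_1\cap B_2$ have a common extension in $\overline{\mathcal K}$. If $A\ne\emptyset$, then (1) defines such an extension, and for all $a\in M$, $x\in B_1$ and $y\in B_2$ it satisfies*
$$a\oplus d(x,y)=\inf_{z\in A}\big(a\oplus d(x,z)\oplus d(z,y)\big).$$

*Proof.* If $A\neq\emptyset$, amalgamate the metric quotients and pull the result back. If $A=\emptyset$, first add a point of $B_1$ to $B_2$ as a duplicate of any point.

For the last claim, amalgamate over $\{x\}$ to add to $\mathbf B_1$ a point $x'$ with $d(x',z)=a\oplus d(x,z)$ for all $z\in B_1$. In the amalgam with $\mathbf B_2$, the displayed infimum exists and equals $d(x',y)$. It is at least the lower bound $a\oplus d(x,y)$. It is at most this element by the triangle inequality. ∎

### 3.1 Words

For $S\subseteq M$, let $S^*$ be the set of finite words over $S$. For $w=a_1\cdots a_k$ put $\|w\|=a_1\oplus\dots\oplus a_k$. We write $a^n$ for the word consisting of $n$ letters $a$, and $na$ for the element $\|a^n\|$.

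Let $R(w)$ be the set of all distances $d(x_0,x_k)$, where $x_0,\dots,x_k$ lie in a member of $\overline{\mathcal K}$ and $d(x_{i-1},x_i)=a_i$ for every $i$. The following rules will often be used without reference.

**Lemma 3.2.** *For all words $u,v,w$:*

1. *$\|w\|$ is the greatest element of $R(w)$;*
2. *$R(uvw)=\bigcup_{c\in R(v)}R(ucw)$;*
3. *$R(w)$ does not depend on the order of the letters of $w$;*
4. *$c\in R(w)$ if and only if $0\in R(wc)$;*
5. *if $0\in R(v)$, then $R(w)\subseteq R(wv)$. In particular, $R(w)\subseteq R(wuu)$.*

*Proof.* For (1), glue the edges one at a time and use the triangle inequality. For (2), glue over the two ends of $v$. Symmetry of $d$ gives $R(ab)=R(ba)$, so (3) follows from (2). Part (4) is immediate. Part (5) follows from (2), and $0\in R(uu)$ follows from (3) by walking along $u$ and back. ∎

**Lemma 3.3.** *For every finite $S\subseteq M$ there is $N$ with the following property. If a letter $s$ occurs at least $N$ times in $w\in S^*$, then $0\in R(w)$ if and only if $0\in R(wss)$.*

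*Proof.* View words as vectors in $\mathbb N^S$. Within each class modulo $2$, the vectors $w$ with $0\in R(w)$ form an upward closed set. By Dickson's lemma it has finitely many minimal elements. Let $N$ exceed all their entries. ∎

### 3.2 Realisations

A *graph* is finite and has edges labelled by elements of $M$. Loops and parallel edges are allowed. The *word* of a walk is its sequence of labels. A *realisation* of a graph is a pseudometric from $\overline{\mathcal K}$ on its vertex set which agrees with all labels.

**Theorem 3.4.** *Let $\mathbf G$ be a connected graph which has a realisation. Then*
$$d_{\mathbf G}(x,y)=\inf\{\|w\| : w\text{ is the word of a walk from }x\text{ to }y\}$$
*exists for all $x,y$, and $d_{\mathbf G}$ is a realisation of $\mathbf G$. If $d$ is any realisation and $m=d_{\mathbf G}(x,y)$, then $d(x,y)\preceq m$, and $d(x,y)\in R(m^n)$ for some odd $n$.*

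Closed walks in $\mathbf G$ have length $\succeq0$, so the infimum may also be taken over paths.

*Proof.* Let $V$ be the vertex set. A *separation* is a pair $\sigma=(X,Y)$ with $X\cup Y=V$ such that $X\setminus Y$ and $Y\setminus X$ are nonempty and no edge joins them. It *separates* the vertices of $X\setminus Y$ from those of $Y\setminus X$. As $\mathbf G$ is connected, $X\cap Y\neq\emptyset$. For a realisation $d$, let $T_\sigma d$ be the amalgam (1) of its restrictions to $X$ and $Y$. This is again a realisation.

For a sequence $\bar v=(v_0,\dots,v_k)$ of vertices put $\|\bar v\|_d=\bigoplus_i d(v_{i-1},v_i)$. A *$\sigma$-refinement* of $\bar v$ inserts one vertex of $X\cap Y$ between every two consecutive terms which $\sigma$ separates. Repeated use of Lemma 3.1 gives
$$\|\bar v\|_{T_\sigma d}=\inf\{\|\bar v'\|_d : \bar v'\text{ is a $\sigma$-refinement of }\bar v\}.$$
Call a sequence *good* if it has a subsequence, containing its first and last term, in which consecutive terms are equal or adjacent. Refinements of good sequences are good.

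**Claim.** *There are separations $\sigma_1,\dots,\sigma_r$ such that, for all $x,y$, every sequence obtained from $(x,y)$ by successive $\sigma_1$-, …, $\sigma_r$-refinements is good.*

Assume the claim and put $d'=T_{\sigma_1}\cdots T_{\sigma_r}d$. Then $d'(x,y)$ is the infimum of $\|\bar v\|_d$ over certain good sequences $\bar v$. By the triangle inequality, each such $\|\bar v\|_d$ is at least the length of some walk from $x$ to $y$. Hence $d'(x,y)$ is above every lower bound of the lengths of these walks. It is itself a lower bound, since $d'$ is a realisation. So $d'=d_{\mathbf G}$, and $d\preceq d_{\mathbf G}$.

For the last assertion it suffices to show that $d(x,y)\in R(bbb)$, where $b=T_\sigma d(x,y)$, and to apply this $r$ times. This is clear if $\sigma$ does not separate $x$ from $y$. Otherwise start with $d$ on $(X\cap Y)\cup\{x,y\}$. Amalgamate over $X\cap Y$ first a new copy $y'$ of $y$ and then a new copy $x'$ of $x$. The sequence $x,y',x',y$ has word $bbb$.

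*Proof of the claim.* If there is no separation, take $r=0$. Otherwise let $\sigma_1,\sigma_2,\dots$ list every separation infinitely often. If no initial segment works, König's lemma gives an infinite chain of successive refinements of some $(x,y)$, none of which is good. Its union is a linear order $L$ with a first and a last element, whose elements are labelled by vertices.

The set $Z$ of labels on any closed interval of $L$ induces a connected subgraph. Otherwise split $Z$ into nonempty parts $Z',Z''$ with no edge between them. From some stage on, the interval contains two consecutive terms separated by $(V\setminus Z',V\setminus Z'')$. When this separation is next used, a label outside $Z$ is inserted into the interval, which is impossible.

Call $q\in L$ *reachable* if there is a finite increasing sequence from $\min L$ to $q$ whose consecutive labels are equal or adjacent. The last element is not reachable. Let $L_1$ be the largest initial segment consisting of reachable elements, and put $L_2=L\setminus L_1$. Let $Z_1$ be the set of labels occurring cofinally in $L_1$, and $Z_2$ the set of those occurring coinitially in $L_2$.

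Choose $p\in L_1$ and an unreachable $q\in L_2$ such that the set of labels on $[p,q]\cap L_i$ is $Z_i$ for $i=1,2$. Each of $Z_1$, $Z_2$ and $Z_1\cup Z_2$ is the label set of a closed interval, hence is connected. So we can pass from the label of $p$ to the label of $q$ through equal or adjacent vertices, first inside $Z_1$ and then inside $Z_2$. By cofinality and coinitiality, these labels occur along a non-decreasing sequence from $p$ to $q$. Thus $q$ is reachable, a contradiction. ∎

**Corollary 3.5.** *Suppose that $Z=R(w_1)\cap\dots\cap R(w_k)$ is nonempty. Then $m=\inf_i\|w_i\|$ exists and belongs to $Z$. Every $c\in Z$ lies in $R(m^n)$ for some odd $n$. Moreover, $a\oplus m=\inf_i(a\oplus\|w_i\|)$ for all $a\in M$.*

*Proof.* Join two vertices by internally disjoint paths with words $w_i$, replacing an empty word by the letter $0$. By gluing, each $c\in Z$ is their distance in some realisation. Apply Theorem 3.4.

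For the last claim, attach a pendant edge labelled $a$ to one of the two vertices. The infimum exists by Theorem 3.4, and it equals $a\oplus m$ as in Lemma 3.1. ∎

## 4. Ideals, values and characters

### 4.1 Ideals

**Definition 4.1.** A set $I\subseteq M$ is *closed* if $0\in I$ and $R(ab)\subseteq I$ for all $a,b\in I$. A closed set is an *ideal* if $2a\in I$ implies $a\in I$. For $S\subseteq M$, let $[S]$ be the least ideal containing $S$, and put
$$E(S)=\bigcup_{u\in S^*}R(uu).$$

If $I$ is closed, then $R(w)\subseteq I$ for all $w\in I^*$. The condition $d(x,y)\in I$ defines an equivalence $x\sim_I y$ on every $\mathbf A\in\mathcal K$, and we write $A/I$ for its set of classes. Ideals will play the role of the blocks of [Kon18].

**Lemma 4.2.**

1. *If $I$ is closed and $\|w\|\in I$, then $R(w)\subseteq I$. If $I$ is moreover an ideal, it contains all letters of $w$.*
2. *$E(S)$ is closed, $[S]=\{a:2a\in E(S)\}$, and $E([S])=E(S)$.*

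*Proof.* (1) The first statement follows from Corollary 3.5 with $k=1$. If $a$ is a letter of $w$, then $2a\in R(aa)\subseteq R(ww)\subseteq I$.

(2) The set $E(S)$ is closed by Lemma 3.2. Put $J=\{a:2a\in E(S)\}$. By (1), $a\in J$ if and only if $R(aa)\subseteq E(S)$. Hence $S\subseteq J$ and $E(J)=E(S)$.

If $a,b\in J$ and $c\in R(ab)$, then $R(cc)\subseteq R(abab)\subseteq E(S)$. If $2a\in J$, then $R(aa)\subseteq R(a^4)\subseteq E(S)$ by (1). So $J$ is an ideal. Every ideal containing $S$ contains $E(S)$ and hence $J$. ∎

**Definition 4.3.** An ideal is *prime* if it is not the intersection of two strictly larger ideals. In particular, $M$ is prime. A *value of $a$* is an ideal which is maximal among those not containing $a$. A *value* is a value of some distance.

The term is borrowed from the theory of lattice-ordered groups. Values are prime. If $P$ is a value of $a$ and $I\supsetneq P$ is closed, then $a\in[I]$, so $2a\in I\setminus P$. Hence there is a least closed set $P^+$ properly containing $P$, and $2a\in P^+\setminus P$. The ideal $P$ is a value of every element of $P^+\setminus P$.

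**Lemma 4.4.** *Let $I,J$ be ideals and let $P$ be a prime ideal.*

1. *$E(I)\cap E(J)=E(I\cap J)$.*
2. *If $e_1,\dots,e_k\notin P$ with $k\ge1$, then some $e\notin P$ lies in every $E(\{e_i\})$.*
3. *If $\mathbf G$ is connected and realisable and $d_{\mathbf G}(x,y)\in P$, then $x$ and $y$ are joined by a path with all labels in $P$.*

*Proof.* We use Corollary 3.5 throughout.

(1) Let $c\in R(uu)\cap R(vv)$ with $u\in I^*$ and $v\in J^*$. Then $m=\inf(\|uu\|,\|vv\|)$ belongs to $I\cap J$. Since $0$ also lies in $R(uu)\cap R(vv)$, there are odd $n,n'$ with $c\in R(m^n)$ and $0\in R(m^{n'})$. So $c\in R(m^{n+n'})\subseteq E(I\cap J)$. The other inclusion is trivial.

(2) Choose $a\notin P$ lying in every $[P\cup\{e_i\}]$. There are $u\in P^*$ and $n$ such that $2a\in R(uue_i^{2n})$ for every $i$. As $0$ lies in every $R(e_i^{2n})$, the infimum $e=\inf_i\|e_i^{2n}\|$ exists and lies in every $E(\{e_i\})$. We have $\inf_i\|uue_i^{2n}\|=\|uu\|\oplus e$. If $e\in P$, then this infimum is in $P$, and hence so is $2a$. This is a contradiction.

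(3) Let $w_1,\dots,w_k$ be the words of the paths from $x$ to $y$, and put $m=d_{\mathbf G}(x,y)$. Suppose that every $w_i$ has a letter outside $P$. By (2) there are $e\notin P$ and $n\geq1$ with $e\in R(w_i^{2n})$ for every $i$.

Consider any product $w$ of $2nk$ factors from $w_1,\dots,w_k$. Some factor occurs at least $2n$ times. Set $2n$ occurrences aside and pair up the remaining factors. Since $0\in R(w_iw_j)$ for all $i,j$, we get $e\in R(w)$. The infimum of $\|w\|$ over all these products is $2nk\,m\in P$. Therefore $e\in P$, a contradiction. ∎

### 4.2 Characters

A *character* of a closed set $I$ is a map $\chi\colon I\to\mathbb F_2$ such that $\chi(c)=\chi(a)+\chi(b)$ whenever $a,b\in I$ and $c\in R(ab)$. Every character of $I$ vanishes on $E(I)$.

A character of a prime ideal $P$ is *inessential* if it is zero or vanishes on $P\cap E(\{e\})$ for some $e\notin P$. By Lemma 4.4(2), the inessential characters form a vector space. It contains the restrictions of all characters of strictly larger ideals.

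**Definition 4.5.** For each prime ideal $P$, fix a basis of a complement of the space of inessential characters in the space of all characters of $P$. The members of these bases are the *basic characters*. We denote their set by $\mathcal X$.

**Lemma 4.6.** *If $J$ is an ideal and $c\in J\setminus E(J)$, then $\chi(c)=1$ for some $\chi\in\mathcal X$ with $J\subseteq\operatorname{Dom}\chi$.*

*Proof.* By Zorn's lemma, take an ideal $P\supseteq J$ which is maximal subject to $c\notin E(P)$. It is prime by Lemma 4.4(1).

In the $\mathbb F_2$-vector space with basis $P$, the parity vectors of the words $w\in P^*$ with $0\in R(w)$ form a subspace. It does not contain the basis vector $c$, because $0\in R(cuu)$ would give $c\in E(P)$. Take a linear functional which vanishes on this subspace and is $1$ at $c$. It defines a character of $P$ which is nonzero at $c$.

It remains to show that every inessential character $\chi$ of $P$ vanishes at $c$. Suppose that $\chi$ vanishes on $P\cap E(\{e\})$, where $e\notin P$. By maximality, $c\in E(P\cup\{e\})$. So $c\in R(pc')$ for some $p\in E(P)$ and $c'\in E(\{e\})$. Then $c'\in R(pc)\subseteq P$, and $\chi(c)=\chi(p)+\chi(c')=0$. ∎

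**Example 4.7.** Take Example 1.3(3) with $k=2$. The ideals are $\{(0,0)\}$, $P_1=\{0\}\times\mathbb N$, $P_2=\mathbb N\times\{0\}$ and $M$. The values are $P_1$ and $P_2$, and $P_1^+=2\mathbb N\times\mathbb N$. As basic characters we can take the parities of the two coordinates, both with domain $M$.

## 5. Convex expansions and the Ramsey property

### 5.1 Convex expansions

For $a\in M$, let $\Delta(a)$ be the set of vectors $v\in\mathbb F_2^{\mathcal X}$ such that $v_\chi=\chi(a)$ whenever $a\in\operatorname{Dom}\chi$. Note that the zero vector lies in $\Delta(2a)$.

**Definition 5.1.** A *convex expansion* $\mathbf A^*$ of $\mathbf A\in\mathcal K$ consists of the following.

1. A *sign* $\varphi(x)\in\mathbb F_2^{\mathcal X}$ for each point $x$, such that $\varphi(x)+\varphi(y)\in\Delta(d(x,y))$ for all $x,y$. Signs are recorded by one unary relation for each basic character.
2. For each value $P$ and each $Z\in A/P^+$, a strict linear order of $Z/P$. For each $P$, these orders are recorded by one binary relation $<_P$ on points.

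The relations $<_P$ are subquotient orders in the sense of Braunfeld [Bra17]. The signs generalise the unary relations used for bipartite and antipodal spaces in [ABH+26].

The choices for different characters and values are independent. In particular, every $\mathbf A$ has a convex expansion. Under condition (c) of Theorem 1.4, their number is
$$\prod_{\chi\in\mathcal X}2^{|A/\operatorname{Dom}\chi|}\ \cdot\prod_{P\text{ a value}}\ \prod_{Z\in A/P^+}|Z/P|!\,,\tag{2}$$
where all but finitely many factors equal $1$.

Suppose that, for each value $P$, some edges of a graph with labels in $P^+\setminus P$ have been oriented. We call them *$P$-arcs*. A *$P$-circuit* is a closed walk which consists of edges labelled in $P$ and of forward $P$-arcs, and which uses at least one arc.

**Lemma 5.2.** *Let $\mathbf G$ be a connected realisable graph with arcs, and with no $P$-circuit for any value $P$. Suppose that its vertices have signs such that $\varphi(x)+\varphi(y)\in\Delta(a)$ for every edge $xy$ labelled $a$. Then the metric quotient of $d_{\mathbf G}$ has a convex expansion with these signs in which every $P$-arc is $<_P$-increasing.*

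*Proof.* If $d_{\mathbf G}(x,y)\in\operatorname{Dom}\chi$, Lemma 4.4(3) gives a path from $x$ to $y$ labelled in $\operatorname{Dom}\chi$. Summing along it gives $\varphi_\chi(x)+\varphi_\chi(y)=\chi(d_{\mathbf G}(x,y))$. In particular, the signs pass to the quotient.

By the same lemma, every $\sim_P$-class is connected by edges labelled in $P$. So the $P$-arcs induce an acyclic relation on these classes. Extend it to a linear order within each $\sim_{P^+}$-class. ∎

### 5.2 Invariant orders

Fix $\mathbf A^*\subseteq\mathbf B^*$ in $\overrightarrow{\mathcal K}$ and a number $k$ of colours. A relation on $B$ is *invariant* if it is preserved by all partial automorphisms of $\mathbf B^*$. We use the same term for relations on a product $B\times K$, where partial automorphisms act on the first coordinate.

**Lemma 5.3.** *Let $J$ be an ideal. Let $(x_i,y_i)$ be a cyclic sequence of pairs in $B$ with $x_i\sim_J y_i$ and $\varphi(y_i)=\varphi(x_{i+1})$. Then the word $w$ of the distances $d(x_i,y_i)$ satisfies $R(w)\subseteq E(J)$.*

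*Proof.* Let $c\in R(w)$, and let $\chi\in\mathcal X$ be defined on $J$. Then $\chi(c)=\sum_i(\varphi_\chi(x_i)+\varphi_\chi(y_i))=0$. Apply Lemma 4.6. ∎

**Lemma 5.4.** *For every closed set $I$ there is an invariant linear order of $B/I$.*

*Proof.* We use induction on $|B/I|$, the case of one class being trivial. Choose a closed $I'\supseteq I$ such that $\sim_{I'}$ is strictly coarser than $\sim_I$ on $B$, and is as fine as possible subject to this. By induction, $B/I'$ has an invariant order. So it suffices to order the $\sim_I$-classes within each $\sim_{I'}$-class.

Pick a distance $c\in I'\setminus I$ occurring in $\mathbf B$, and a maximal closed set $P\supseteq I$ not containing $c$. The choice of $I'$, applied to intersections with $I'$, gives two facts on $B$:

- the intersection of $\sim_P$ and $\sim_{I'}$ is $\sim_I$;
- $\sim_{I'}$ refines $\sim_J$ for every closed $J\supsetneq P$.

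If $P$ is an ideal, then it is a value of $c$, and $<_P$ gives the required orders.

Otherwise put $J=[P]\supsetneq P$. Call two signs *linked* if they are related by the equivalence generated by the pairs $(\varphi(x),\varphi(y))$ with $x\sim_Py$ in $B$. Suppose that $x\sim_Jy$ have linked signs. Lemma 5.3 gives $w\in P^*$ with
$$R(w\,d(x,y))\subseteq E(J)=E(P)\subseteq P.$$
For any $p$ in the left-hand side we have $d(x,y)\in R(wp)\subseteq P$. Hence two points of one $\sim_{I'}$-class have linked signs exactly when they are $\sim_I$-equivalent. Any linear order of the classes of linked signs now gives the required orders. ∎

Let $S$ be the set of distances in $\mathbf B$. For $u,v\in S^*$, write $u\le v$ if $0\in R(uw)$ implies $0\in R(vw)$ for every $w\in S^*$. Identifying words with $u\le v\le u$ gives a partially ordered commutative monoid $Q$. We write it multiplicatively, with identity $1$. It is finite by Lemma 3.3.

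By Lemma 3.2, $1\le w$ holds if and only if $0\in R(w)$. In particular, $1\le ww$ for every $w$. We also have $d(x,x)=1$ and $d(x,z)\le d(x,y)\,d(y,z)$ in $Q$. Therefore
$$(x,q)\sqsubseteq(y,r)\iff q\,d(x,y)\le r$$
defines an invariant preorder on $B\times Q$. One may think of $(x,q)$ as a ball with centre $x$ and radius $q$.

**Lemma 5.5.** *There is an invariant total preorder $\trianglelefteq$ on $B\times Q$ which contains $\sqsubseteq$ and has the same equivalence classes.*

*Proof.* For $q\in Q$ put $S_q=\{s\in S:qss=q\}$. We first show that
$$v\in S^*\text{ and }R(v)\subseteq E(S_q)\quad\Longrightarrow\quad qv=q.\tag{3}$$
Represent $q$ by a word. If $0\in R(qvw)$, then $0\in R(qcw)$ for some $c\in R(v)$. Hence $0\in R(quuw)$ for some $u\in S_q^*$, and so $0\in R(qw)$. Thus $qv\le q$, which gives $q\le qvv\le qv\le q$ and proves (3).

Call $(\varphi(x),q)$ the *sort* of $(x,q)$. Whenever $(x,q)\sqsubseteq(y,r)$, draw an arrow labelled $d(x,y)$ from the first sort to the second. The strongly connected components of this digraph are the *layers*.

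Consider an arrow inside a layer, with label $s$, going from radius $q$ to radius $r$. Let $w$ be the word of a return path. Then $qs\le r$ and $rw\le q$, so
$$q\le qss\le q(sw)^2\le q\qquad\text{and}\qquad r\le r(ws)^2\le rws\le qs\le r.$$
Thus $s\in S_q$ and $r=qs$. It follows that $S_q\subseteq S_r$. So $S_q$, and with it the ideal $J=[S_q]$, is constant on the layer.

We claim that if the sorts of $(x,q)$ and $(y,r)$ lie in this layer, then $(x,q)\sqsubseteq(y,r)$ if and only if $x\sim_Jy$. One direction was just proved. For the other, let $w$ be the word of a path from the sort of $(y,r)$ to the sort of $(x,q)$, so that $rw=q$. Lemma 5.3 gives $R(w\,d(x,y))\subseteq E(J)=E(S_r)$. By (3), $q\,d(x,y)=rw\,d(x,y)=r$, as claimed.

Now order the layers linearly so that no arrow goes backwards. Within a layer with ideal $J$, use the invariant order of $B/J$ from Lemma 5.4. ∎

### 5.3 Proof of the Ramsey property

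A *system* is a family $\mathcal B$ of maps from $B$ to a finite set $V$ whose images cover $V$. Its graph has an edge $g(x)g(y)$ labelled $d(x,y)$ for all $g\in\mathcal B$ and $x,y\in B$. This edge is a $P$-arc if $x<_Py$.

The system is *Ramsey* if every $k$-colouring of the maps $A\to V$ is constant on $g\circ\binom{\mathbf B^*}{\mathbf A^*}$ for some $g\in\mathcal B$. It is *coherent* if the following hold:

- **(C1)** $g(x)=g'(x')$ implies $\varphi(x)=\varphi(x')$;
- **(C2)** the word $w$ of every closed walk satisfies $0\in R(w)$;
- **(C3)** there is no $P$-circuit for any value $P$.

By (C2) applied to loops, the maps of a coherent system are injective.

**Proposition 5.6.** *There is a coherent Ramsey system.*

*Proof.* Choose a finite set $\Pi$ of values representing all pairs of relations $(\sim_P,<_P)$ which occur on $B$. Put $K=Q\sqcup\Pi$.

We extend the two preorders to $B\times K$. For $P\in\Pi$, let $(x,P)\sqsubseteq(y,P)$ mean $x\sim_Py$, and add no other pairs to $\sqsubseteq$. In $\trianglelefteq$, put the sets $B\times\{P\}$ one after another at the end. Order each of them first by an invariant order of $B/P^+$ and then by $<_P$.

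The quotient $\widehat{\mathbf B}$ of $B\times K$ is a partial order with a linear extension. Let $\widehat{\mathbf A}$ be the image of $A\times K$. By invariance, every $f\in\binom{\mathbf B^*}{\mathbf A^*}$ induces an embedding $\hat f\colon\widehat{\mathbf A}\to\widehat{\mathbf B}$. Theorem 2.1 gives a Ramsey witness $\mathbf D$ for $\widehat{\mathbf A}$, $\widehat{\mathbf B}$ and $k$.

For an embedding $h$ of $\widehat{\mathbf B}$ or $\widehat{\mathbf A}$ into $\mathbf D$, define a map on $B$ or $A$, respectively, by
$$g_h(x)=\big(\varphi(x),(h(x,\kappa))_{\kappa\in K}\big)\in\varphi(B)\times D^K.$$
Since $g_h\circ f=g_{h\circ\hat f}$, the system $\{g_h:h\in\binom{\mathbf D}{\widehat{\mathbf B}}\}$ is Ramsey. It clearly satisfies (C1).

An edge $vv'$ labelled $s$ satisfies $v_q\sqsubseteq v'_{qs}$ for every $q\in Q$. Hence a closed walk with word $w$ at $v=g_h(x)$ gives $v_1\sqsubseteq v_w$. As $h$ is an embedding, $(x,1)\sqsubseteq(x,w)$. So $1\le w$, which proves (C2).

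For (C3) we may assume that $P\in\Pi$. The coordinate $v_P$ is constant along edges labelled in $P$, and it strictly increases in $\trianglelefteq$ along $P$-arcs. ∎

**Proposition 5.7.** *There is a coherent Ramsey system whose graph is realisable.*

*Proof.* Let $\mathcal B$ be a system on $V$ given by Proposition 5.6. A *picture* is a system $\mathcal G$ on a set $U$ whose graph is realisable, together with a map $\pi\colon U\to V$ such that $\pi\circ\mathcal G=\mathcal B$. Every picture is coherent, since violations of (C1)–(C3) project to $\mathcal B$. The initial picture is a disjoint union of copies of $\mathbf B$, one for each member of $\mathcal B$.

*One step.* Fix a picture with graph $\mathbf G$, and fix $\alpha\in\mathcal B\circ\binom{\mathbf B^*}{\mathbf A^*}$. Put
$$\Lambda=\Big\{\lambda\in\mathcal G\circ\tbinom{\mathbf B^*}{\mathbf A^*}:\pi\lambda=\alpha\Big\},\qquad W=\pi^{-1}(\alpha(A)),\qquad\rho=\alpha^{-1}\pi\colon W\to A.$$
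Take $N$ from Theorem 2.2 for $\Lambda$ and $k$. For each line $\ell$, define an injection $e_\ell$ on $U$ as follows. For $u\in W$, let $e_\ell(u)\in W^N$ have coordinates
$$e_\ell(u)_j=\begin{cases}u&\text{if }\ell_j=*,\\ \ell_j(\rho(u))&\text{otherwise.}\end{cases}$$
For $u\notin W$, let $e_\ell(u)$ be a new point $(u,\ell)$.

The new system consists of all maps $e_\ell g$ with $g\in\mathcal G$, and $e_\ell(u)$ projects to $\pi(u)$. A tuple in $\Lambda^N$ defines a map $A\to W^N$, and the points of $\ell$ define exactly the maps $e_\ell\lambda$. Hence every $k$-colouring is constant on $e_\ell\circ\Lambda$ for some $\ell$.

*The new graph is realisable.* By Theorem 3.4 and gluing, $\mathbf G$ has a realisation $d$ which is the shortest path completion on each component. Put $W'=\bigcup_\ell e_\ell(W)$.

Build an auxiliary graph $\mathbf H$, starting from the vertex set $W'$. For each line $\ell$ and each path in $\mathbf G$ between distinct $u,v\in W$, add a path from $e_\ell(u)$ to $e_\ell(v)$ with the same word and with new interior vertices.

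For each $j$, the pseudometric $d_j(\bar u,\bar v)=d(u_j,v_j)$ on $W'$ belongs to $\overline{\mathcal K}$. Consider one of the added paths, with word $w$. The $d_j$-distance of its ends is either $d(u,v)$ or $d_{\mathbf A}(\rho(u),\rho(v))$. The former lies in $R(w)$ because $d$ realises $\mathbf G$. The latter lies in $R(w)$ by (C2) for $\mathcal B$: project the path and close it with an edge of $\alpha(A)$. So the paths can be glued on one at a time, and $d_j$ extends to a realisation of $\mathbf H$.

Let $d'$ be a realisation of $\mathbf H$ which is the shortest path completion on each component. Let $u,v\in W$ lie in one component of $\mathbf G$, and let $\ell_j=*$. Then
$$d(u,v)=d_j(e_\ell(u),e_\ell(v))\preceq d'(e_\ell(u),e_\ell(v))\preceq d(u,v).$$
The first inequality holds by Theorem 3.4. The second holds because $\mathbf H$ contains a copy of every path from $u$ to $v$.

Thus, for every line $\ell$ and every component $Z$ of $\mathbf G$, the copy of $d$ on $e_\ell(Z)$ agrees with $d'$ on $e_\ell(Z)\cap W'$. The sets $e_\ell(Z)$ are pairwise disjoint outside $W'$. Gluing them to $(W',d')$ one at a time realises the new graph. So the new system is a picture.

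*Iteration.* Perform the step once for every $\alpha$. Given a colouring for the last picture, choose suitable lines in reverse order. This yields a map $e$ from the initial picture to the last one such that the colour of $egf$ depends only on $\pi gf$, for all $g$ in the initial picture and all $f\in\binom{\mathbf B^*}{\mathbf A^*}$. Since $\mathcal B$ is Ramsey, so is the last picture. ∎

*Proof of Theorem 1.4(1).* Take the system from Proposition 5.7. One of its connected components is Ramsey, since otherwise we could combine bad colourings of the components. Lemma 5.2 turns this component into a structure $\mathbf C^*\in\overrightarrow{\mathcal K}$, and every map of the component induces an embedding $\mathbf B^*\to\mathbf C^*$. Hence $\mathbf C^*$ is a Ramsey witness for $\mathbf A^*$, $\mathbf B^*$ and $k$. ∎

## 6. Precompactness and the expansion property

We begin with the signs.

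**Lemma 6.1.** *For every finite $\mathcal Y\subseteq\mathcal X$ there is $\mathbf B\in\mathcal K$ such that, in every convex expansion of $\mathbf B$, the signs restricted to $\mathcal Y$ take all $2^{|\mathcal Y|}$ values.*

*Proof.* Enumerate $\mathcal Y$ as $\chi_1,\dots,\chi_n$, with domains $P_1,\dots,P_n$, so that $P_i\subsetneq P_j$ never holds for $i<j$. We find $c_j\in P_1\cap\dots\cap P_j$ with $\chi_j(c_j)=1$ and $\chi_i(c_j)=0$ for all $i<j$.

If $P_j=M$, put $I=M$. Otherwise Lemma 4.4(2) gives $e\notin P_j$ lying in all $P_i\ne P_j$ with $i<j$, and we put $I=P_j\cap E(\{e\})$. Among $\chi_1,\dots,\chi_j$, those with domain different from $P_j$ vanish on $I$. Those with domain $P_j$ are linearly independent on $I$, by Definition 4.5. The image of $I$ under $(\chi_1,\dots,\chi_j)$ is a subspace, so a suitable $c_j\in I$ exists.

Start with one vertex, and at stage $j$ attach a pendant edge labelled $c_j$ to every existing vertex. Let $\mathbf B$ be the metric quotient of a realisation of this tree. By induction, the vertices present after stage $j$ carry all patterns on $\chi_1,\dots,\chi_j$. ∎

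Colouring points by their restricted signs shows that the one-point space has infinite Ramsey degree if $\mathcal X$ is infinite. **For the rest of this section, assume that $\mathcal X$ is finite.**

Then $\overrightarrow{\mathcal K}$ has the joint embedding property. Indeed, by Lemma 6.1 some member contains every sign. Attach each of the given structures to it at a single point with the same sign. This creates no circuits, so Lemma 5.2 applies.

Let $\Sigma$ be a finite set of values. A *$\Sigma$-expansion* is defined as in Definition 5.1, but with orders only for $P\in\Sigma$. Call a $\Sigma$-expansion *unavoidable* if it embeds into every $\Sigma$-expansion of some $\mathbf B\in\mathcal K$.

If $\mathbf A$ has $t$ unavoidable $\Sigma$-expansions, then its Ramsey degree is at least $t$. To see this, jointly embed the $t$ witnesses, and colour each embedding $\mathbf A\to\mathbf C$ by the pullback of a fixed $\Sigma$-expansion of $\mathbf C$.

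The next lemma begins with the usual canonisation argument, cf. [BPT13].

**Lemma 6.2.** *Let $\mathbf A'$ be a $\Sigma$-expansion which is not unavoidable. Then one can assign to every $\mathbf B^*\in\overrightarrow{\mathcal K}$ a $\Sigma$-expansion $\varepsilon(\mathbf B^*)$ of $\mathbf B$ with the following properties.*

1. *$\mathbf A'$ embeds into no $\varepsilon(\mathbf B^*)$, and every embedding $\mathbf B_1^*\to\mathbf B_2^*$ is an embedding $\varepsilon(\mathbf B_1^*)\to\varepsilon(\mathbf B_2^*)$.*
2. *$\varepsilon$ acts on signs by a permutation of $\mathbb F_2^{\mathcal X}$.*
3. *Let $p\in P\in\Sigma$. Suppose that two convex expansions of a two-point space have the same signs and agree in $<_{P'}$ for all values $P'$ containing $p$. Then their images under $\varepsilon$ agree in $<_P$.*

*Proof.* (1) Each space has finitely many $\Sigma$-expansions. So, by compactness, it suffices to treat finitely many structures $\mathbf B_i^*$. Embed them jointly into some $\mathbf D^*$, and let $\mathbf C^*$ be a simultaneous Ramsey witness for all $\mathbf B_i^*$ and $\mathbf D^*$, with sufficiently many colours.

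Take a $\Sigma$-expansion of $\mathbf C$ into which $\mathbf A'$ does not embed. Colour each embedding $\mathbf B_i^*\to\mathbf C^*$ by the pullback of this expansion. The colours on a monochromatic copy of $\mathbf D^*$ define $\varepsilon$.

(2) By (1), the new sign of a point is a function of its old sign. This function is onto by Lemma 6.1.

(3) Let $c$ be the distance in question. Place the two expansions on disjoint edges $x_1y_1$ and $x_2y_2$, with their orders as arcs. Add edges $x_1x_2$ and $y_1y_2$ labelled $2p$, without arcs. This four-cycle is realisable, because its word is a square. Its signs satisfy the condition of Lemma 5.2.

Consider a value $P'$ with $c\in P'^+\setminus P'$. If $p\notin P'$, a $P'$-circuit cannot use the added edges. If $p\in P'$, both arcs go the same way between $\{x_1,x_2\}$ and $\{y_1,y_2\}$. So there are no circuits. Lemma 5.2 gives a structure containing both expansions, in which $x_1\sim_Px_2$ and $y_1\sim_Py_2$. Apply $\varepsilon$ to it. ∎

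**Lemma 6.3.** *If $P$ is a value and $c\in P^+\setminus P$, then $\Delta(c)$ lies in the linear span of $\bigcup_{p\in P}\Delta(p)$.*

*Proof.* Suppose that a functional $v\mapsto\sum_{\chi\in\mathcal Y}v_\chi$ vanishes on $\Delta(p)$ for every $p\in P$. Every $\chi\in\mathcal Y$ is defined on $P$, as otherwise its coordinate would be unconstrained in some $\Delta(p)$. Moreover, $\psi=\sum_{\chi\in\mathcal Y}\chi$ vanishes on $P$.

Characters with strictly larger domains restrict to inessential characters of $P$. So, by Definition 4.5, no member of $\mathcal Y$ has domain exactly $P$. Hence $\psi$ is a character of $P^+$. Its kernel is closed and contains both $P$ and $2c\notin P$, so it is all of $P^+$. Thus the functional vanishes on $\Delta(c)$. ∎

*Proof of Theorem 1.4(2) and (3).* The implication (a)⇒(b) was noted in Section 2. Under (c), the class $\overrightarrow{\mathcal K}$ is precompact by formula (2), so (c)⇒(a) follows from part (1).

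*(b)⇒(c).* We have seen that $\mathcal X$ must be finite. Let $P_1,\dots,P_n$ be distinct values of $a$, where $n\geq1$. Put $\Sigma=\{P_1,\dots,P_n\}$, and let $\mathbf E$ be the two-point space with distance $c=2a$. Since $c\in P_i^+\setminus P_i$ for all $i$, there are $2^n$ $\Sigma$-expansions of $\mathbf E$ with both signs zero. We show that they are all unavoidable. The Ramsey degree of $\mathbf E$ is then at least $2^n$, which bounds $n$.

Suppose that one of them is not unavoidable, and take $\varepsilon$ from Lemma 6.2. For $i\ne j$ we have $a\in[P_i\cup P_j]$. By Lemma 4.2, summing finitely many elements gives $p_i\in P_i$ such that $a\in[\{p_i,p_j\}]$ whenever $i\neq j$. Thus the sets $\Pi_i$ of values of $c$ containing $p_i$ are pairwise disjoint.

Consider convex expansions of $\mathbf E$ in which both points have the sign which $\varepsilon$ sends to zero. Reversing all orders amounts to swapping the two points, so it reverses all orders in the image under $\varepsilon$. By Lemma 6.2(3), reversing only the orders indexed by $\Pi_i$ therefore reverses $<_{P_i}$ in the image and preserves $<_{P_j}$ for $j\ne i$. So all $2^n$ expansions occur as images, contradicting Lemma 6.2(1).

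*Part (3).* Assume (c). Let $\mathbf A\in\mathcal K$, and let $\Sigma$ consist of all values of distances in $\mathbf A$. The $\Sigma$-expansions of $\mathbf A$ are then just its convex expansions. It suffices to show that all of them are unavoidable, since this gives both the expansion property and the lower bound on the degree.

Suppose not, and take $\varepsilon$ from Lemma 6.2. It maps the finite set of convex expansions of $\mathbf A$ into itself and is not onto. So two distinct expansions have the same image. By Lemma 6.2(2) they have the same signs. Hence they order some pair $x,y$ oppositely in some $<_P$. Put $c=d(x,y)$, $s=\varphi(x)$ and $t=\varphi(y)$, and assume that $x<_Py$ in the common image.

For each of the finitely many other values of $c$, pick an element of $P$ outside it. Their sum $p\in P$ lies in no other value of $c$, by Lemma 4.2(1). Now Lemma 6.2(3) shows that *every* pair $x',y'$ with distance $c$ and signs $s,t$ satisfies $x'<_Py'$ after applying $\varepsilon$.

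By Lemma 6.3, there is a path with a word $u\in P^*$ whose vertices carry signs satisfying the condition of Lemma 5.2, beginning with $t$ and ending with $s$. Form the cycle with word $cucu$, whose two edges labelled $c$ are $x_1y_1$ and $x_2y_2$, each with signs $s,t$. It is realisable. Apply Lemma 5.2 with no arcs, and then apply $\varepsilon$. We obtain
$$x_1<_Py_1\sim_Px_2<_Py_2\sim_Px_1,$$
which is impossible. ∎

## 7. EPPA

We say that $\mathcal K$ is *determined by cycles* if a graph is realisable whenever the word $w$ of each of its closed walks satisfies $0\in R(w)$. The use of the profinite topology below follows Herwig and Lascar [HL00] and Rosendal [Ros11]. The second sentence of Theorem 1.5 is verified in Section 8.1.

*Proof of Theorem 1.5.* Let $\mathbf B\in\mathcal K$ have distance set $S$, and fix $b\in B$. Let $\Phi$ be the free group on the nonempty partial isometries of $\mathbf B$, and let $t_x$ be the generator $b\mapsto x$. Let $H$ be generated by the elements $t_{p(x)}^{-1}pt_x$ with $x\in\operatorname{Dom}p$. For $s\in S$ and $w=s_1\cdots s_n\in S^*$ put
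$$D_s=\bigcup_{d(x,y)=s}Ht_x^{-1}t_yH,\qquad D_w=HD_{s_1}\cdots D_{s_n},\qquad\Omega=\bigcup_{0\notin R(w)}D_w.$$

By back-and-forth amalgamation, $\mathbf B$ lies in a countable space, with all finite subspaces in $\mathcal K$, in which its partial isometries extend to automorphisms. The group $\Phi$ acts on this space, $H$ fixes $b$, and $d(b,gb)=s$ for $g\in D_s$. Hence $1\notin\Omega$.

We show that $\Omega$ is profinitely closed. Call a word *even* if each letter occurs in it an even number of times. For $T\subseteq S$, let $H_T$ be the union of the sets $D_u$ over all even $u\in T^*$. This is a subgroup of index at most $2^{|T|}$ in the finitely generated group $\bigcup_{u\in T^*}D_u$. So $H_T$ is finitely generated.

Take $N$ from Lemma 3.3. Suppose that $0\notin R(w)$, and let $T$ consist of the letters occurring at least $N$ times in $w$. Write $w=u_0s_1u_1\cdots s_nu_n$ with even words $u_i\in T^*$ and with $n$ least possible. At most $N|S|$ of the $s_i$ lie outside $T$. No $2^{|S|}$ consecutive $s_i$ lie in $T$, since some nonempty segment of them would be even and could be absorbed. Thus $n$ is bounded independently of $w$.

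Replacing the $u_i$ by other even words over $T$ preserves the condition $0\notin R(w)$, by Lemmas 3.2(5) and 3.3. Therefore
$$D_w\subseteq H_TD_{s_1}H_T\cdots D_{s_n}H_T\subseteq\Omega.$$
So $\Omega$ is a finite union of translates of products of finitely generated subgroups. It is closed by Theorem 2.3.

Choose a normal subgroup $L$ of finite index which is disjoint from $\Omega$. Define a graph on $\Phi/LH$ by joining $gLH$ to $ghLH$ with an edge labelled $s$, for all $g\in\Phi$ and $h\in D_s$. It is connected, since $t_b\in H$ and hence the sets $D_s$ generate $\Phi$. If a closed walk has word $w$, then $D_w$ meets $L$, so $0\in R(w)$. Thus the graph is realisable.

Its shortest path completion exists by Theorem 3.4 and is $\Phi$-invariant. The map $x\mapsto t_xLH$ embeds $\mathbf B$ into the metric quotient. Since $pt_xLH=t_{p(x)}LH$, each generator $p$ acts as an extension of the partial isometry $p$. ∎

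## 8. Applications

In many examples the ideals can be read off from the order.

**Proposition 8.1.** *Suppose that $0$ is the least element of $M$, and that $b\preceq na$ implies $b\in R(a^N)$ for all large $N$. Then the closed sets, the ideals and the downward closed submonoids coincide, and $\mathcal X=\emptyset$.*

*Proof.* A downward closed submonoid is an ideal, by Lemma 3.2(1) and the inequality $a\preceq2a$. By the hypothesis, every closed set is a downward closed submonoid. Taking $b=a$ and $N$ even shows that all characters vanish. ∎

### 8.1 Semigroup-valued metric spaces

Let $\mathfrak M$ be a semigroup as in [Kon18], and let $\mathcal F$ be omissible and contain all disobedient cycles. Put $\mathcal K=\mathcal M_{\mathfrak M}\cap\mathrm{Forb}(\mathcal F)$, and adjoin to $\mathfrak M$ a new neutral least element.

We use the following from [Kon18, Theorem 3.6 with its proof, and Lemma 3.8]. Suppose that a connected simple graph lies in $\mathrm{Forb}(\mathcal F)$, and that in each of its cycles every label is at most the sum of the others. Then its shortest path completion exists, extends it and lies in $\mathcal K$. This applies to free amalgams of members of $\mathcal K$ over nonempty subspaces.

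So $\mathcal K$ is a shortest path class. It remains one after imposing Henson constraints, by [Kon18, Observation 3.11].

The class $\mathcal K$ is also determined by cycles. Given a graph whose closed walks satisfy $0\in R(w)$, contract the edges labelled $0$ and discard loops and repeated edges. Each component then satisfies the hypothesis above. This completes the proof of Theorem 1.5.

Suppose in addition that $\mathcal F$ is confined, that is, it has only finitely many members over each finite set of labels. Let $0\ne b\preceq na$, and consider the cycle with word $ba^N$ for large $N$. A homomorphic image of a member of $\mathcal F$ in this cycle would lie in a path, which is impossible because paths are realisable. So the cycle is realisable and $b\in R(a^N)$. The case $b=0$ follows from the case $b=a$. Hence Proposition 8.1 applies.

If, moreover, there are finitely many blocks, then ideals correspond to blocks, and values to non-maximal meet-irreducible blocks. Definition 5.1 then becomes the convex ordering of [Kon18], and we recover the Ramsey theorem there without assuming meet synchronization.

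**Remark 8.2.** With infinitely many blocks, the convex ordering of [Kon18, Definition 5.1] has to be modified. For $(\mathbb Q^{>0},\max,\le)$, all relations prescribed there are empty, so two-point spaces are not rigid and the Ramsey property fails. Our definition orders them using the value $[0,a)$ of their distance $a$, an ideal which has no greatest block.

### 8.2 Lattices and lattice-ordered groups

Suppose that $0$ is least, binary infima exist, and $\oplus$ distributes over them. Take a connected graph in which every label is at most the length of each walk between its ends. By distributivity, its shortest path completion is a pseudometric extending it. It follows that the class of all $\mathfrak M$-metric spaces is a shortest path class, is determined by cycles and satisfies the hypothesis of Proposition 8.1. So it always has EPPA, and it has a precompact Ramsey expansion exactly when every element has finitely many values.

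**Example 8.3.**

1. For the positive integers under multiplication, ordered by divisibility, the values of $n$ are the sets $\{m:p\nmid m\}$ for primes $p\mid n$. The convex expansion is precompact and has one order for each prime.
2. For non-negative continuous functions on $[0,1]$ under addition, each set $\{f:f(t)=0\}$ is a value of the constant function $1$. There is no precompact Ramsey expansion.
3. In an infinite Boolean algebra with $\oplus=\vee$, each of the infinitely many maximal ideals is a value of the top element. Again there is no precompact Ramsey expansion. This remains true after adjoining a new zero, and the resulting class satisfies all four hypotheses of [Kon18] with $\mathcal F=\emptyset$.

## 9. Conclusion and open problems

Theorem 1.4 answers the Ramsey-theoretic part of [Kon18, Question 4] for all classes closed under shortest path amalgamation. Our EPPA theorem is less general, because we have no counterpart of Proposition 5.7 which preserves a group action.

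**Question 1.** Does every shortest path class have EPPA?

We do not settle Konečný's conjecture that all primitive strong amalgamation classes of complete graphs with finitely many edge labels arise from his construction. For its Ramsey-theoretic consequences, a positive answer to the following question would now be enough.

**Question 2.** Is every such class a shortest path class over some partially ordered commutative monoid?
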